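\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Subspaces with a common smallest angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $k$-dimensional subspaces of ${\bf R}^n$ is called equiangular if every two of its members have the same nonzero smallest principal angle. Blokhuis (for $k=2$) and Balla and Sudakov (for all $k$) showed that the maximum size $f_k(n)$ of such a set is $O(n^{2k})$. Equiangular lines give a lower bound of order $n^2$ for every $k$.

In this paper we construct equiangular sets of $\lfloor (n-k)/k^2\rfloor^k$ subspaces for every $k\ge2$. So $f_k(n)$ is not quadratic when $k\ge3$, and its exponent grows linearly with $k$. By the polynomial method we also show that $n^k$ is the exact order of growth for sets of sufficiently small diameter. For arbitrary sets the exponent remains between $k$ and $2k$.
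\end{abstract}

\section{Introduction}

Let $U$ and $V$ be $k$-dimensional subspaces of ${\bf R}^n$, and let $E$ and $E'$ be $n\times k$ matrices whose columns are orthonormal bases of $U$ and $V$. The {\it principal angles} $0\le\theta_1\le\ldots\le\theta_k\le\pi/2$ between $U$ and $V$ are the angles whose cosines are the singular values of $E^TE'$. In particular, $\theta_1(U,V)$ is the least angle between a nonzero vector of $U$ and a nonzero vector of $V$. A set $S$ of $k$-dimensional subspaces is called {\it equiangular with angle $\theta$} if $\theta>0$ and $\theta_1(U,V)=\theta$ for all distinct $U,V\in S$. We write $f_k(n)$ for the maximum size of an equiangular set in ${\bf R}^n$, taken over all $\theta$.

For $k=1$ these are the classical equiangular lines. Gerzon's bound (see \cite{LS1}) is $f_1(n)\le n(n+1)/2$, and a construction of de Caen \cite{dC} shows that $f_1(n)$ has order $n^2$. Lemmens and Seidel \cite{LS2} obtained a quadratic upper bound for equi-isoclinic subspaces, where all $k$ principal angles are required to equal $\theta$.

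Blokhuis \cite{Blo} introduced the problem in which only the smallest angle is prescribed, and proved that $f_2(n)=O(n^4)$. Balla and Sudakov \cite{BS} improved his bound and extended it to all $k$:
$$
f_k(n)\le \binom{n(n+1)/2+k-1}{k}. \eqno(1)
$$
Their bound also holds when $\theta_1$ is replaced by another principal angle. For the largest angle $\theta_k$ they showed that the order $n^{2k}$ is attained, by direct sums of $k$ lines taken from equiangular systems in mutually orthogonal spaces.

These examples do not work for $\theta_1$, since two direct sums with a common summand have $\theta_1=0$. If $\ell$ runs over a set of equiangular lines in ${\bf R}^m$, then the subspaces $\ell\otimes{\bf R}^k$ are equiangular in ${\bf R}^{km}$. Hence
$$
f_k(n)\ge f_1(\lfloor n/k\rfloor)=\Omega(n^2)
$$
for fixed $k$. To our knowledge no lower bound of higher order has been found for any $k$. Thus it was open whether $f_k(n)$ is quadratic for all $k$, as it is for lines and for equi-isoclinic subspaces, or whether the exponent has to grow with $k$, as it does in (1).

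In this paper we answer this question by proving that
$$
f_k(n)\ge\left\lfloor\frac{n-k}{k^2}\right\rfloor^k, \; \mbox{ where } \; k\ge2,\; n\ge k^2+k.
$$
The common angle can be any number in $(0,1/n]$. We also prove that the order $n^k$ is best possible for sets in which all principal angles are sufficiently small. These results (Section 4) follow from an upper bound that uses polynomials of degree $k$ instead of $2k$ (Section 2) and from an explicit construction (Section 3). We do not determine the exact exponent of $f_k(n)$ without the restriction on the larger angles.

Throughout the paper $k\ge2$.

\section{Polynomials of degree $k$}

The proof of (1) in \cite{BS} uses the fact that $\cos^2\theta$ is an eigenvalue of $(E^TE')^T(E^TE')$. This gives an equation of degree $2k$ in the inner products of the basis vectors. We show that for subspaces close to each other the terms of degree greater than $k$ are negligible. Replacing an identity matrix by an approximation of low rank is a known technique, see Alon and Pudl\'ak \cite{AP} and Alon \cite{Al}.

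We measure the error in the factorization norm (see \cite{LMSS}). For an $N\times N$ matrix $C$ let
$$
\gamma(C):=\inf\left\{\max_i|p_i|\cdot\max_j|q_j|:\; C_{ij}=\langle p_i,q_j\rangle \mbox{ for all } i,j\right\},
$$
where $p_i,q_j$ are vectors in a Euclidean space of any dimension. Direct sums and tensor products of these vectors give
$$
\gamma(C+D)\le\gamma(C)+\gamma(D),\qquad \gamma(C\circ D)\le\gamma(C)\gamma(D),
$$
where $\circ$ is the entrywise product. Moreover, for every orthogonal projection $\Pi$ of ${\bf R}^N$,
$$
|{\rm tr}(\Pi C)|\le N\gamma(C). \eqno(2)
$$
Indeed, let $Y$ and $Z$ be the matrices with rows $p_i$ and $q_j$. Then $C=YZ^T$, and by the Cauchy--Schwarz inequality $|{\rm tr}(\Pi YZ^T)|$ is at most the product of the Frobenius norms of $Y$ and $Z$.

\begin{theorem}
Let $0<\theta\le\varphi$ and $\varphi^{k+1}\le(\theta/(5k))^k$. Let $S$ be a set of $k$-dimensional subspaces of ${\bf R}^n$. Suppose that for any two distinct members of $S$ one of the principal angles equals $\theta$ and none exceeds $\varphi$. Then
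$$
|S|\le 2\,k!\,(2n+2)^k.
$$
\end{theorem}

\begin{proof}
Since $\theta\le\varphi$, the assumption implies $\varphi\le1/(5k)$. Put $s:=\sin^2\theta$. Then $\theta^2/2\le s\le\varphi^2$.

Let $S=\{U_1,\ldots,U_N\}$. Fix a matrix $E_1$ whose columns are an orthonormal basis of $U_1$. By the polar decomposition, each $U_i$ has an orthonormal basis $E_i$ for which $H_i:=E_1^TE_i$ is symmetric and positive semidefinite. The eigenvalues of $H_i$ are at least $\cos\varphi$. Let $V_i:=E_i-E_1$. Then
$$
V_i^TV_i=2(I-H_i),\qquad E_1^TV_i=H_i-I=-\frac12V_i^TV_i.
$$
In particular, the columns $v_{i1},\ldots,v_{ik}$ of $V_i$ have length at most $\sqrt{2-2\cos\varphi}\le\varphi$. We also get
$$
E_i^TE_j=I-R_{ij},\; \mbox{ where }\; R_{ij}:=\frac12V_i^TV_i+\frac12V_j^TV_j-V_i^TV_j.
$$

Define the $k\times k$ matrices
$$
A_{ij}:=sI-R_{ij}-R_{ij}^T,\qquad B_{ij}:=R_{ij}^TR_{ij},
$$
and the $N\times N$ matrices $F$ and $P$ with entries
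$$
F_{ij}:=\det(A_{ij}+B_{ij}),\qquad P_{ij}:=\det A_{ij}.
$$
Note that
$$
A_{ij}+B_{ij}=(E_i^TE_j)^T(E_i^TE_j)-\cos^2\theta\cdot I.
$$
This matrix is singular for $i\ne j$ and equals $sI$ for $i=j$. Therefore,
$$
F=s^kI. \eqno(3)
$$

First we bound the rank of $P$. The $(a,b)$ entry of $A_{ij}$ is
$$
s\delta_{a,b}-\langle v_{ia},v_{ib}\rangle-\langle v_{ja},v_{jb}\rangle+\langle v_{ia},v_{jb}\rangle+\langle v_{ib},v_{ja}\rangle.
$$
For fixed $a,b$, regard it as an $N\times N$ matrix with indices $i,j$. Its rank is at most $2n+2$. The matrix $P$ is a signed sum of $k!$ entrywise products of $k$ such matrices. Hence
$$
{\rm rank}\,P\le r:=k!\,(2n+2)^k.
$$

Next we bound $\gamma(F-P)$. Regarded as $N\times N$ matrices in the same way, the entries of $R_{ij}$ have $\gamma\le2\varphi^2$. So the entries of $A_{ij}$ have $\gamma\le5\varphi^2$, and those of $B_{ij}$ have $\gamma\le4k\varphi^4\le\varphi^2$. Expand both determinants over permutations, and in each term replace the $k$ factors one at a time. We obtain
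$$
\gamma(F-P)\le k!\cdot k\cdot4k\varphi^4\cdot(6\varphi^2)^{k-1}=\frac23\,k^2\,k!\,6^k\varphi^{2k+2}.
$$
Now $\varphi^{2k+2}\le\theta^{2k}/(25k^2)^k\le(2s)^k/(25k^2)^k$ and $k^2\,k!\le k^{2k}$. This gives
$$
\gamma(F-P)\le\frac23\left(\frac{12}{25}\right)^ks^k\le\frac{s^k}{2}. \eqno(4)
$$

Let $\Pi$ be the projection onto the orthogonal complement of the column space of $P$. Then $\Pi P=0$ and ${\rm tr}\,\Pi\ge N-r$. By (2), (3) and (4),
$$
s^k(N-r)\le{\rm tr}(\Pi F)={\rm tr}\bigl(\Pi(F-P)\bigr)\le\frac{Ns^k}{2}.
$$
Thus, $N\le2r$.
\end{proof}

\section{A construction of equiangular subspaces}

We start with subspaces indexed by the points $x$ of a grid in ${\bf R}^k$, such that any two of them meet in a line. This line is determined by the difference $x-y$ of the indices. Then we push the subspaces apart by adding new coordinates. There are too few new coordinates to give each subspace its own, so many pairs have to share some of them. The main point is that every coordinate shared by two subspaces vanishes on their common line.

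The new coordinates are indexed by pairs consisting of a linear form and one of its values. This is a standard device in constructions of low-rank matrices with few distinct entries, see for instance \cite{RY}.

Fix a positive integer $m$ and an angle $\theta$ with
$$
0<\theta\le\frac{1}{m\sqrt{8k}}. \eqno(5)
$$
Let
$$
\alpha:=\cos\theta,\qquad d:=\sqrt8\,\theta,\qquad X:=\{d,2d,\ldots,md\}^k\subset{\bf R}^k.
$$
By (5), all coordinates of a point $x\in X$ lie in $(0,1/\sqrt k\,]$, so $|x|\le1$. Distinct points of $X$ are at distance at least $d$.

For $x,z\in{\bf R}^k$ let $x\wedge z$ be the vector with the $\binom k2$ coordinates $x_iz_j-x_jz_i$, $i<j$. Recall that
$$
|x\wedge z|^2=|x|^2|z|^2-\langle x,z\rangle^2.
$$
For $x\in X$ we define a linear map $b_x$ and a quadratic form $Q_x$ on ${\bf R}^k$ by
$$
b_x(z):=(z,\,x\wedge z),\qquad Q_x(z):=|b_x(z)|^2=(1+|x|^2)|z|^2-\langle x,z\rangle^2.
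$$
Clearly,
$$
|z|^2\le Q_x(z)\le2|z|^2. \eqno(6)
$$

Put $\sigma(x):=x_1+\ldots+x_k$. Since
$$
\sum_{i<j}x_ix_j(z_i-z_j)^2=\sigma(x)\sum_jx_jz_j^2-\langle x,z\rangle^2,
$$
we have
$$
Q_x(z)=\sum_j\bigl(1+|x|^2-x_j\sigma(x)\bigr)z_j^2+\sum_{i<j}x_ix_j(z_i-z_j)^2.
$$
All coefficients here are positive, because $x_j\sigma(x)\le1$. Let $\Xi$ be the set of the linear forms $z_j$, $1\le j\le k$, and $z_i-z_j$, $1\le i<j\le k$. Then the last identity can be written as
$$
Q_x(z)=\sum_{\xi\in\Xi}c_\xi(x)^2\,\xi(z)^2,\; \mbox{ where }\; c_\xi(x)>0. \eqno(7)
$$

Take an orthonormal basis $e_{\xi,t}$ of a new space, indexed by the pairs $\xi\in\Xi$, $t\in\xi(X)$. Let
$$
h_x(z):=\sum_{\xi\in\Xi}c_\xi(x)\,\xi(z)\,e_{\xi,\xi(x)}.
$$
By (7), $|h_x(z)|^2=Q_x(z)$. For $x,y\in X$ and $z,z'\in{\bf R}^k$ we have
$$
\langle h_x(z),h_y(z')\rangle=\sum_{\xi:\ \xi(x-y)=0}c_\xi(x)c_\xi(y)\,\xi(z)\xi(z'). \eqno(8)
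$$

Finally, let
$$
u_x(z):=\left(\sqrt\alpha\;b_x(z),\ \sqrt{1-\alpha}\;h_x(z)\right),\qquad U_x:=u_x({\bf R}^k).
$$
Then $|u_x(z)|^2=Q_x(z)$, so $\dim U_x=k$. A form $z_j$ takes $m$ values on $X$, and a form $z_i-z_j$ takes $2m-1$ values. Hence all $U_x$ lie in a Euclidean space of dimension
$$
k+\binom k2+km+\binom k2(2m-1)=k^2m+k.
$$

\begin{theorem}
If $x$ and $y$ are distinct points of $X$, then
$$
\theta_1(U_x,U_y)=\theta.
$$
\end{theorem}

\begin{proof}
Let $w:=x-y$. Since $x\wedge w-y\wedge w=w\wedge w=0$, we have $b_x(w)=b_y(w)$. In particular, $Q_x(w)=Q_y(w)$. By (8), $\langle h_x(w),h_y(w)\rangle=0$. So the vectors $u_x(w)$ and $u_y(w)$ both have squared length $Q_x(w)>0$, and their inner product is $\alpha Q_x(w)$. The angle between them is $\theta$.

It remains to show that no smaller angle occurs. Let $u_x(z)$ and $u_y(z')$ be unit vectors, that is, $Q_x(z)=Q_y(z')=1$. Put
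$$
\delta:=|b_x(z)-b_y(z')|.
$$
Both $b_x(z)$ and $b_y(z')$ are unit vectors, so
$$
\langle b_x(z),b_y(z')\rangle=1-\frac{\delta^2}{2}. \eqno(9)
$$

Let $v:=x\wedge z-y\wedge z'$. Then $\delta^2=|z-z'|^2+|v|^2$, and
$$
w\wedge z=v-y\wedge(z-z'),\qquad w\wedge z'=v-x\wedge(z-z').
$$
As $|x|,|y|\le1$, each of these two vectors has length at most $|v|+|z-z'|\le\sqrt2\,\delta$. Denote by $p$ and $p'$ the orthogonal projections of $z$ and $z'$ onto $w^\perp$. Then $|w\wedge z|=|w||p|$ and $|w\wedge z'|=|w||p'|$. Since $|w|\ge d$, we get
$$
|p|,\ |p'|\le\frac{\sqrt2\,\delta}{d}=\frac{\delta}{2\theta}. \eqno(10)
$$

Every form $\xi$ in the sum (8) vanishes at $w$, so $\xi(z)=\xi(p)$ and $\xi(z')=\xi(p')$. Using (6) and (10), we obtain
$$
\langle h_x(z),h_y(z')\rangle=\langle h_x(p),h_y(p')\rangle\le\sqrt{Q_x(p)Q_y(p')}\le2|p||p'|\le\frac{\delta^2}{2\theta^2}. \eqno(11)
$$
Combining (9) and (11) gives
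$$
\langle u_x(z),u_y(z')\rangle\le\alpha-\frac{\delta^2}{2}\left(\alpha-\frac{1-\alpha}{\theta^2}\right).
$$
By (5) we have $\theta\le1/4$, so $\alpha>1/2$. Also $1-\alpha\le\theta^2/2$. Hence the expression in parentheses is positive. Thus, $\langle u_x(z),u_y(z')\rangle\le\cos\theta$.
\end{proof}

The other principal angles are not much larger than $\theta$.

\begin{theorem}
For all $x,y\in X$,
$$
\sin\theta_k(U_x,U_y)\le m\sqrt{8k}\;\theta.
$$
\end{theorem}

\begin{proof}
The number $\sin\theta_k(U_x,U_y)$ is the largest distance from a unit vector of $U_x$ to $U_y$. Let $Q_x(z)=1$. By (6), $|z|\le1$ and $Q_y(z)\le2$. Therefore,
$$
|b_x(z)-b_y(z)|^2=|(x-y)\wedge z|^2\le k(m-1)^2d^2,\qquad |h_x(z)-h_y(z)|\le1+\sqrt2.
$$
Since $\alpha\le1$ and $1-\alpha\le\theta^2/2$, it follows that
$$
|u_x(z)-u_y(z)|^2\le8k(m-1)^2\theta^2+3\theta^2\le8km^2\theta^2.
$$
\end{proof}

\section{Large equiangular sets}

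In this section we choose the parameter $m$ and compare the construction with the upper bounds.

Let $n\ge k^2+k$ and
$$
m:=\left\lfloor\frac{n-k}{k^2}\right\rfloor.
$$
Then $m\ge1$ and $k^2m+k\le n$. Since $k\ge2$, we also have
$$
m\sqrt{8k}\le\frac{\sqrt8}{k^{3/2}}\,n\le n. \eqno(12)
$$
So (5) holds for every $\theta\in(0,1/n]$. By Theorem 2, the $m^k$ subspaces $U_x$, $x\in X$, are distinct and form an equiangular set in ${\bf R}^n$. Together with (1), this gives our main result.

\begin{theorem}
Let $k\ge2$ and $n\ge k^2+k$. For every $\theta\in(0,1/n]$ there is an equiangular set with angle $\theta$ that consists of $\lfloor(n-k)/k^2\rfloor^k$ subspaces of dimension $k$ in ${\bf R}^n$. Consequently,
$$
\left\lfloor\frac{n-k}{k^2}\right\rfloor^k\le f_k(n)\le\binom{n(n+1)/2+k-1}{k}.
$$
\end{theorem}

Denote by $f_k(n,\theta,\varphi)$ the maximum size of an equiangular set with angle $\theta$ in which no principal angle between two members exceeds $\varphi$. For small angles we can find the order of this quantity exactly.

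\begin{theorem}
Let $k\ge2$, $n\ge k^2+k$ and $\theta>0$. If
$$
2n\theta\le\varphi\le\left(\frac{\theta}{5k}\right)^{k/(k+1)},
$$
then
$$
\left\lfloor\frac{n-k}{k^2}\right\rfloor^k\le f_k(n,\theta,\varphi)\le2\,k!\,(2n+2)^k.
$$
Such $\varphi$ exist whenever $\theta\le(2n)^{-k-1}(5k)^{-k}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem 1. As in its proof, $\varphi\le1/(5k)$. Hence $\theta\le1/n$, and the construction above applies. By Theorem 3 and (12), its principal angles are at most
$$
\frac{\pi}{2}\,n\theta\le2n\theta\le\varphi.
$$
This gives the lower bound. The last assertion restates the inequality $(2n\theta)^{k+1}\le(\theta/(5k))^k$.
\end{proof}

\begin{remark}
In Theorem 4 the dimension $k$ may grow with $n$. The upper bound there is at most $n^{2k}$. So for fixed $\varepsilon>0$ and $2\le k\le n^{1/2-\varepsilon}$ we have
$$
(2\varepsilon-o(1))\,k\log n\le\log f_k(n)\le2k\log n.
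$$
Thus $\log f_k(n)$ is determined up to a constant factor in this whole range.
\end{remark}

\begin{remark}
The case $k=2$ is Blokhuis's problem on planes. Here Theorem 4 gives $\lfloor(n-2)/4\rfloor^2$ planes. This has the same order as the bound from de Caen's lines, but the angles are at the opposite extreme. His angles tend to $\pi/2$, while ours can be any positive number up to $1/n$.
\end{remark}

\begin{remark}
The gap between $n^k$ and $n^{2k}$ for unrestricted sets remains open. By Theorem 1, a set with more than $2\,k!\,(2n+2)^k$ members must contain two subspaces with $\theta_k>(\theta/(5k))^{k/(k+1)}$. We expect that $f_k(n)=n^{k+o(1)}$ for every fixed $k\ge2$, but we have no proof of this.
\end{remark}

\end{document}
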